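\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\theoremstyle{plain}
\newtheorem{definition}[equation]{Definition}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{remark}[equation]{Remark}

\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\sol}{sol}
\DeclareMathOperator{\vor}{vor}
\newcommand{\doct}{\delta_{\mathrm{oct}}}
\newcommand{\defv}[1]{\textbf{\textit{#1}}}

\begin{document}

\title[]{On the densest packing of short capped cylinders}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
By localizing an inequality of Hales and Ferguson, the optimal packing density of the capped cylinder $\mathbb{D}^3+t\mathbb{I}$, with all rotations allowed, is shown to be exactly $\pi(t+4/3)/(\sqrt{12}\,t+\sqrt{32})$ for every sufficiently small $t$. This proves a conjecture of Torquato and Jiao for an interval of lengths.
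\end{abstract}

\maketitle

\section{Introduction}

A. Bezdek and W. Kuperberg \cite{BK90} show that congruent infinite circular cylinders fill at most $\pi/\sqrt{12}$ of space, and Kusner \cite{Kus14b} carries this sharp bound over to the polycylinders $\mathbb{D}^2\times\mathbb{R}^n$. A bounded counterpart of these objects is the capped cylinder, or spherocylinder, $C(t)=\mathbb{D}^3+t\mathbb{I}$, which runs from the ball to the infinite cylinder as $t$ grows. G. Fejes T\'oth and Kuperberg \cite{FTK93} and Kusner \cite{Kus14a} bound its packing density from above, but the exact value has not been known for any $0<t<\infty$. Torquato and Jiao \cite{TJ12} conjecture that hexagonal layers of parallel bodies are optimal, that is,
\begin{equation}\label{conj}
\delta^+(C(t))=\frac{\pi}{\sqrt{12}}\cdot\frac{t+4/3}{t+\sqrt{8/3}}.
\end{equation}
The problem is also raised at the end of \cite{Kus14a}.

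This article proves \eqref{conj} for all $t$ in an interval $[0,t_0]$ with $t_0>0$ and determines the periodic packings that attain it. The bodies need not even be congruent: capped cylinders of unit radius and lengths $t_i\le t_0$ require, on average, a volume of $\sqrt{32}+\sqrt{12}\,t_i$ each. Exact packing densities in three dimensions are rare. Apart from tiles, the bounded convex examples in the literature appear to be the ball \cite{Hal05}, the bodies lying between the ball and its Voronoi cell, and certain truncated rhombic dodecahedra \cite{Bez94}; see the survey \cite{BK10}.

The proof takes as input the computer-assisted local inequality behind the Kepler conjecture \cite{Hal05,HF06}. The constant $t_0$ comes from compactness and is not explicit, and the conjecture for larger $t$ is not settled here. First-order perturbations of the densest lattice packing of balls are studied by Kallus \cite{Kal14}. The division of a configuration into defects and nearly regular tetrahedra and octahedra follows the practice of crystallization theory, as in Flatley and Theil \cite{FT15}.

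\subsection{Objects considered}
Write $\mathbb{D}^3$ for the closed unit ball, $\mathbb{I}$ for a unit segment in $\mathbb{R}^3$ and $[\,\cdot\,,\cdot\,,\cdot\,]$ for the determinant. Constants implied by $O(\cdot)$ are absolute.

\begin{definition}
A \defv{capped cylinder} of length $t\ge0$ is a set isometric to $C(t)=\mathbb{D}^3+t\mathbb{I}$. It consists of the points within distance $1$ of a segment, its \defv{core}. The midpoint of the core is its \defv{center}.
\end{definition}

The volume of $C(t)$ is $\pi(t+4/3)$. Two capped cylinders have disjoint interiors exactly when their cores are at least $2$ apart.

\begin{definition}
A \defv{packing} is a family $\mathscr{C}$ of bodies with disjoint interiors. Its \defv{upper density} is
\[
\delta^+(\mathscr{C})=\limsup_{r\to\infty}\frac{\Vol(r\mathbb{D}^3\cap\bigcup\mathscr{C})}{\Vol(r\mathbb{D}^3)},
\]
and $\delta^+(C)$ is the supremum of this quantity over packings by congruent copies of $C$.
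\end{definition}

A packing is \defv{periodic} if it is invariant under a lattice $L$ of rank three. In that case $T=\mathbb{R}^3/L$, and all sums and counts over periodic sets are taken modulo $L$.

\begin{definition}
A \defv{close packing} is the union of a two-sided sequence of parallel triangular lattices of edge $2$, spaced $\sqrt{8/3}$ apart, each a translate of the preceding one and lying over centers of its triangles. A \defv{stack} is obtained by replacing every point of the $k$th layer by a core of length $t_k$ orthogonal to the layer, and moving the layers apart so that facing ends of cores keep their relative positions.
\end{definition}

A stack is a packing, and each body of length $t$ in it accounts for a volume of $\sqrt{12}\,(t+\sqrt{8/3})=\sqrt{32}+\sqrt{12}\,t$. This gives the lower bound in \eqref{conj}.

\section{Localizing a bound of Hales and Ferguson}\label{local}

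Hales and Ferguson distribute the volume of space among the balls of a packing so that each receives at least $\sqrt{32}$. This section recalls their result and converts it into a bound that counts the nearly close packed part of a packing exactly and gains a fixed amount at every other ball.

\subsection{Background}
Let $\Lambda\subset\mathbb{R}^3$ be \defv{saturated}, that is, maximal among sets whose points are at least $2$ apart. In \cite{HF06}, a family of non-overlapping simplices with vertices in $\Lambda$ is selected, called the $Q$-system. The rest of space is divided into $V$-cells. These are Voronoi cells, apart from a correction for the tips that protrude from simplices of the $Q$-system which do not contain their circumcenters. The \defv{score} $\sigma(x)$ of $x\in\Lambda$ is the sum of the scores at $x$ of its $V$-cell and of the simplices of the $Q$-system having $x$ as a vertex.

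Let $\doct$ be the density, in a regular octahedron of edge $2$, of the unit balls at its vertices. For a region $R$ with solid angle $\sol(R,x)$ at $x$, consider
\begin{equation}\label{vor}
-4\doct\Vol(R)+\tfrac43\sol(R,x).
\end{equation}
If a simplex $S$ contains its circumcenter, $\vor(S,x)$ is the value of \eqref{vor} on the part of $S$ nearest to the vertex $x$. For other simplices it is defined by analytic continuation. The mean of the four values $\vor(S,x)$ is written $\Gamma(S)$. Only the following rules are needed; they are in Sections 1--3 of the arXiv version of \cite{HF06}.

\begin{itemize}
\item A simplex with all edges at most $2.51$ is in the $Q$-system. If its circumradius is less than $1.41$, it scores $\Gamma$ at each vertex.
\item Every other simplex in the $Q$-system is a \emph{quarter}: five edges are at most $2.51$ and the sixth, its diagonal, is between $2.51$ and $\sqrt8$. When four quarters surround a diagonal to form an octahedron, one such diagonal of the octahedron is chosen and its four quarters are placed in the $Q$-system. Each of them scores either $\Gamma$ at all its vertices, or $\vor$ at all its vertices with the two values at the ends of the diagonal replaced by their mean.
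\item A $V$-cell is scored by \eqref{vor}.
\end{itemize}

The volume allotted to $x$ is $a(x)=(16\pi/3-\sigma(x))/(4\doct)$.

\begin{theorem}[Hales--Ferguson {\cite[\S1]{Hal05}}, \cite{HF06}]\label{HF}
The following hold for saturated sets.
\begin{enumerate}
\item[(i)] $a(x)\ge\sqrt{32}$ for every $x\in\Lambda$.
\item[(ii)] If $x_n\in\Lambda_n$ and $a(x_n)\to\sqrt{32}$, then along a subsequence twelve points of $\Lambda_n-x_n$ converge to a kissing arrangement of the face-centered cubic or the hexagonal close packing.
\item[(iii)] If $\Lambda$ is periodic and the choices in the $Q$-system are made periodically, then $\sum_x a(x)\le\Vol(T)$.
\end{enumerate}
\end{theorem}

In the language of \cite{Hal05}, part (i) is the bound $\sigma\le8\,\mathit{pt}$ and part (iii) is negligibility. Part (ii) combines the description of the maximizers of $\sigma$ with the continuity of $\sigma$ on the compact space of decomposition stars.

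\subsection{Regular points and cells}
An \defv{edge} joins two points of $\Lambda$ at distance at most $2.51$. A \defv{cell} is the convex hull of four or six points on which the edges form the graph of a tetrahedron or an octahedron. The cells of a close packing are regular and tile space face to face. There are eight tetrahedra and six octahedra at each point, and two of each at each edge.

\begin{definition}
A point $x\in\Lambda$ is \defv{$\epsilon$-regular} if there is a close packing $\Lambda_0$, a \defv{model} at $x$, such that every point of either of the sets $\Lambda$, $\Lambda_0$ within distance $30$ of $x$ is within distance $\epsilon$ of the other set.
\end{definition}

Throughout, $\epsilon$ is smaller than a suitable absolute constant. The edges and cells near an $\epsilon$-regular point then correspond to those of its model. As all faces are triangles, these cells still tile the ball of radius $20$ about the point face to face. Their diameters are less than $3$. No other cells will be used.

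For a tetrahedron or octahedron $P$, let $n_P$ be its number of vertices and let $s(P)=\sum_e(|e|^2-4)$, summed over its edges. Put
\[
(V_P,\gamma_P)=
\begin{cases}
(\sqrt8/3,\ \sqrt2/24)&\text{for a tetrahedron},\\
(4\sqrt8/3,\ \sqrt2/12)&\text{for an octahedron}.
\end{cases}
\]

\begin{lemma}\label{cell}
Let $P$ be sufficiently close to a regular tetrahedron or octahedron of edge $2$, with all edges at least $2$. Then the vertices of $P$ are within $O(s(P))$ of those of a regular one of edge $2$, and
\[
\Vol(P)=V_P+\gamma_Ps(P)+O(s(P)^2).
\]
\end{lemma}

\begin{proof}
Both regular polyhedra are infinitesimally rigid and have $3n_P-6$ edges, so the squared edge lengths are smooth local coordinates for the shape. At the regular shape the volume is $V_P$, and its partial derivatives agree by symmetry. The volume is homogeneous of degree $3/2$ in these coordinates, so by Euler's identity each derivative is $\frac32V_P/(4(3n_P-6))=\gamma_P$.
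\end{proof}

For an $\epsilon$-regular point $x$, set
\[
v(x)=\sum_{P\ni x}\frac{\Vol(P)}{n_P}.
\]
As $\sum_{P\ni x}V_P/n_P=\sqrt{32}$, Lemma \ref{cell} gives
\begin{equation}\label{vlow}
v(x)-\sqrt{32}=\sum_{P\ni x}\frac{\Vol(P)-V_P}{n_P}\ge\frac1{100}\sum_{P\ni x}s(P),
\end{equation}
and every term in these sums is non-negative.

\begin{lemma}\label{split}
There are an absolute constant $K\ge1$ and numbers $a(P,y)$, defined for each cell $P$ with an $\epsilon$-regular vertex and each vertex $y$ of $P$, such that
\[
\sum_{y\in P}a(P,y)=\Vol(P),\qquad
\Bigl|a(P,y)-\frac{\Vol(P)}{n_P}\Bigr|\le Ks(P),
\]
and $a(x)=\sum_{P\ni x}a(P,x)$ for every $\epsilon$-regular point $x$.
\end{lemma}

\begin{proof}
In a close packing, two faces with a common edge have their remaining vertices at distance $2$, $\sqrt8$ or more than $3$, and $\sqrt8$ occurs only within an octahedron. Near an $\epsilon$-regular point, the $Q$-system therefore consists of the tetrahedral cells and of four quarters in some of the octahedral cells.

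Each of these simplices has its circumcenter near the center of its cell, so no tip protrudes into an unquartered octahedron. In the model, a point of a cell is within $\sqrt2$ of a vertex of that cell and at least $\sqrt{8/3}$ from every point of $\Lambda_0$ outside the cell. Hence the $V$-cells divide an unquartered octahedron among its own six vertices by nearest distance.

Let $\sigma(P,y)$ be the total score at $y$ of the pieces of $P$, and define
\[
a(P,y)=\frac{\frac43\sol(P,y)-\sigma(P,y)}{4\doct}.
\]
The solid angles at an $\epsilon$-regular point sum to $4\pi$, which gives the formula for $a(x)$. Under every scoring rule,
\[
\sum_{y\in P}\sigma(P,y)=-4\doct\Vol(P)+\tfrac43\sum_{y\in P}\sol(P,y),
\]
so the numbers $a(P,y)$ sum to $\Vol(P)$.

Each $a(P,y)$ is given by one of finitely many functions of the vertices of $P$, all invariant under isometries and Lipschitz near the regular shape. By Lemma \ref{cell}, it remains to see that each equals $V_P/n_P$ at the regular shape. For a tetrahedron or an unquartered octahedron this holds by symmetry. In a quarter of a regular octahedron, the region nearest to $y$ and the solid angle at $y$ are the same fraction, $1/2$ or $1/4$, of those in the whole octahedron. By the definition of $\doct$, all values of $\vor$ and $\Gamma$ on the quarter vanish. Thus $a(P,y)=\sol(P,y)/(3\doct)=V_P/6$.
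\end{proof}

\subsection{The localized bound}

\begin{lemma}\label{defect}
For each $\epsilon$ there are $\rho,c_0>0$ with the following property. If a point of a saturated set is not $\epsilon$-regular, then some point $y$ within distance $\rho$ of it has $a(y)\ge\sqrt{32}+c_0$.
\end{lemma}

\begin{proof}
Otherwise there are saturated sets $\Lambda_n\ni0$ in which $0$ is not $\epsilon$-regular and $a<\sqrt{32}+1/n$ on $n\mathbb{D}^3$. A subsequence converges locally to a set of points at least $2$ apart. By Theorem \ref{HF}(ii), every point of the limit has one of the two kissing arrangements. Such a set is a close packing \cite[\S1.3]{Hal12}. It is a model at $0$ for large $n$, a contradiction.
\end{proof}

\begin{proposition}\label{loc}
For each sufficiently small $\epsilon$ there is a $c\in(0,1]$ such that every periodic saturated set $\Lambda$ has a periodic subset $G$ of $\epsilon$-regular points with
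\[
\Vol(T)\ge\sum_{x\in G}v(x)+(\sqrt{32}+c)\,\#(\Lambda\smallsetminus G).
\]
\end{proposition}

\begin{proof}
Call a point a defect if it is not $\epsilon$-regular, and let $N$ be the number of defects. If $N=0$, the cells tile space and one takes $G=\Lambda$. Otherwise let $d(x)$ be the distance from $x$ to the nearest defect. Put $\lambda=1/(300K)$ and, for a small $\beta>0$ to be chosen, define
\[
w(x)=\begin{cases}0&\text{if $x$ is a defect},\\ \min\{1,\beta e^{\lambda d(x)}\}&\text{otherwise}.\end{cases}
\]
Let $r=3+\lambda^{-1}\log(1/\beta)$ and $G=\{x:d(x)>r\}$, so that $w=1$ at all vertices of any cell with a vertex in $G$. Sums weighted by $w$ omit the defects. By Lemma \ref{split},
\begin{equation}\label{weighted}
\sum_xw(x)\bigl(a(x)-v(x)\bigr)=\sum_P\sum_{x\in P}w(x)\Bigl(a(P,x)-\frac{\Vol(P)}{n_P}\Bigr).
\end{equation}
The cells with a defect among their vertices contribute $O(\beta N)$. In any other cell, the inner sum is unchanged if $w(x)$ is replaced by $w(x)-\min_Pw$. This difference lies between $0$ and $3\lambda w(x)$, and it vanishes for $x\in G$. By \eqref{vlow}, these cells contribute at least
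\[
-3\lambda K\sum_{x\notin G}w(x)\sum_{P\ni x}s(P)\ge-\sum_{x\notin G}w(x)\bigl(v(x)-\sqrt{32}\bigr).
\]
Adding $\sum_x w(x)(v(x)-\sqrt{32})$ to both sides of \eqref{weighted} gives
\[
\sum_xw(x)\bigl(a(x)-\sqrt{32}\bigr)\ge\sum_{x\in G}\bigl(v(x)-\sqrt{32}\bigr)-O(\beta N).
\]

A ball of radius $\rho$ contains at most $(\rho+1)^3$ points of $\Lambda$. If $\beta e^{\lambda\rho}\le1/2$, Theorem \ref{HF}(i) and Lemma \ref{defect} therefore give
\[
\sum_x(1-w(x))\bigl(a(x)-\sqrt{32}\bigr)\ge\frac{c_0N}{2(\rho+1)^3}.
\]
Fix $\beta$, depending only on $\epsilon$, so small that this exceeds the error $O(\beta N)$ by $c_1N$ for some $c_1\in(0,1]$. Adding the last two inequalities and using Theorem \ref{HF}(iii),
\[
\Vol(T)\ge\sqrt{32}\,\#\Lambda+\sum_{x\in G}\bigl(v(x)-\sqrt{32}\bigr)+c_1N.
\]
As $\#(\Lambda\smallsetminus G)\le(r+1)^3N$, one may take $c=c_1/(r+1)^3$.
\end{proof}

\section{Hexagons and axes}\label{axes}

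This section identifies the directions in which a ball of a close packing can be lengthened most cheaply.

\begin{definition}
A \defv{hexagon} at a point $x$ of a close packing is a set of six coplanar faces surrounding $x$. Its \defv{spokes} are the six edges of these faces that end at $x$. Its unit normals are \defv{axes} at $x$.
\end{definition}

There are four hexagons at a point with the face-centered cubic arrangement and one at a point with the hexagonal arrangement. Each cell at $x$ lies on one side of the plane of a hexagon. The dihedral angles of the cells are $\arccos\frac13$ and $\pi-\arccos\frac13$, so at a spoke there are one tetrahedron and one octahedron on each side. At any other edge from $x$, all four cells lie on the same side.

\begin{lemma}\label{axis}
There is an absolute constant $b>0$ such that, if $n_1,\dots,n_{12}$ are the unit vectors along the edges at a point of a close packing and $u$ is a unit vector, then
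\[
\sum_{k=1}^{12}|u\cdot n_k|\ge\sqrt{24}+b\min_\nu|u-\nu|,
\]
where $\nu$ runs over the axes at that point.
\end{lemma}

\begin{proof}
In the cubic arrangement the $n_k$ are the permutations of $(\pm1,\pm1,0)/\sqrt2$ and the axes are $(\pm1,\pm1,\pm1)/\sqrt3$. By symmetry assume $u_1\ge u_2\ge u_3\ge0$. The sum is $\sqrt8\,(2u_1+u_2)$, and
\[
(2u_1+u_2)^2-3=(u_1-u_2)(u_1+5u_2)+3(u_2-u_3)(u_2+u_3).
\]
The right side is non-negative, vanishes only at the axis, and grows linearly near it. The inequality follows by compactness.

In the hexagonal arrangement the sum is the mean of the sums for two cubic arrangements, which share the hexagon and are mirror images in its plane. Their only common axes are the normals of that hexagon, so the same conclusion holds.
\end{proof}

\begin{remark}
Lemma \ref{axis} accounts for \eqref{conj} to first order in $t$. It does not distinguish between the four hexagons of the cubic arrangement, and neighboring bodies may choose different ones. An exact result must also control the terms of higher order for every pattern of choices. This is the role of Lemma \ref{bipyr}.
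\end{remark}

\section{Results}

\subsection{Aligned and tilted points}
Let $\alpha>0$ be a sufficiently small absolute constant. Put $\epsilon=\alpha^2$, take $c$ from Proposition \ref{loc}, and set
\[
t_0=\min\{\epsilon,\ c/300\}.
\]
Fix a periodic packing by capped cylinders of lengths at most $t_0$. Passing to a sublattice, assume that all non-zero periods are longer than $10$. Let $X$ be the set of centers. The body centered at $x$ has length $t_x=2h_x$ and core $x+[-h_x,h_x]u_x$, where $|u_x|=1$. Adding one orbit at a time, extend $X$ to a periodic saturated set $\Lambda$, and let $G$ be given by Proposition \ref{loc}. All choices below are made periodically.

Let $M=\#(\Lambda\smallsetminus(G\cap X))$. Call $x\in\Lambda$ \defv{ordinary} if every point of $\Lambda$ within distance $3$ of $x$ is in $G\cap X$. At most $64M$ points are not ordinary. Let $\mathscr{P}$ and $\mathscr{E}$ be the sets of cells and of edges having an ordinary vertex. All vertices of a cell in $\mathscr{P}$ lie in $G\cap X$, and each point of $\Lambda\smallsetminus X$ contributes at least $\sqrt{32}>c$ in Proposition \ref{loc}. Together with \eqref{vlow}, this gives
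\begin{equation}\label{start}
\Vol(T)\ge\sqrt{32}\,\#X+cM+\sum_{P\in\mathscr{P}}\bigl(\Vol(P)-V_P\bigr).
\end{equation}

\begin{definition}
Fix a model at each ordinary point $x$. The point is \defv{aligned} if $|u_x-\nu_x|\le\alpha$ for an axis $\nu_x$ at the corresponding point of the model, and \defv{tilted} otherwise.
\end{definition}

For an aligned point $x$, the faces and edges corresponding to the hexagon normal to $\nu_x$ and to its spokes are called the \defv{hexagon faces} and the \defv{spokes} of $x$. Of the four faces at a spoke, an opposite pair are hexagon faces of $x$. An edge that is a spoke of both its ends is \defv{double}. The two pairs of faces are then equal or complementary, and in the second case the edge is \defv{crossed}. Tetrahedra and octahedra alternate around a crossed edge.

\subsection{The shrunken cell}
For an aligned point $x$ and a cell $P\ni x$, let $\chi(P,x)=1$ if, in the model, $P$ lies on the side of the hexagon to which $\nu_x$ points, and let $\chi(P,x)=-1$ otherwise. At points that are not aligned, put $\chi(P,x)=0$.

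\begin{definition}
For $P\in\mathscr{P}$, the \defv{shrunken cell} $P^*$ is obtained by moving each vertex $x$ of $P$ to
\[
x_P=x+\chi(P,x)\,h_xu_x.
\]
\end{definition}

Thus an aligned vertex moves to the end of its core that faces the cell. The vertices of $P^*$ lie on distinct cores, so its edges are at least $2$, and $P^*$ is within $O(\epsilon)$ of a regular cell.

For an edge $e=xy$ in $\mathscr{E}$, write $\langle\,\cdot\,\rangle$ for the mean over the four cells at $e$ with weights $\sqrt8\,\gamma_P$, that is, $1/6$ for a tetrahedron and $1/3$ for an octahedron. Set
\[
e_P=y_P-x_P,\qquad \bar e=\langle e_P\rangle,\qquad \Var(e)=\langle|e_P-\bar e|^2\rangle .
\]
The vector $\bar e$ joins the point $\langle x_P\rangle$ of one core to the point $\langle y_P\rangle$ of another, so $|\bar e|\ge2$. If $e$ is a spoke of $x$, the two sides of the hexagon have equal weight and $\langle x_P\rangle=x$. Otherwise $x_P$ is the same for all four cells.

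Apply Lemma \ref{cell} to each $P^*$ and collect the terms by edges. Since $\langle|e_P|^2\rangle=|\bar e|^2+\Var(e)$, there is a constant $\kappa=1/\sqrt8-O(\epsilon)$ with
\begin{equation}\label{shrunk}
\sum_{P\in\mathscr{P}}\bigl(\Vol(P^*)-V_P\bigr)\ge\kappa\sum_{e\in\mathscr{E}}\bigl(|\bar e|^2-4+\Var(e)\bigr).
\end{equation}
At a crossed edge the product $\chi(P,x)\chi(P,y)$ has one sign on the tetrahedra and the other on the octahedra. Its mean is $\pm1/3$, and hence
\begin{equation}\label{crossed}
\Var(e)\ge h_x^2+h_y^2-\tfrac23h_xh_y\ge h_xh_y\qquad\text{if $e=xy$ is crossed.}
\end{equation}

For an end $x$ of $e\in\mathscr{E}$, let $m=m(x,e)=|u_x\cdot\bar e|$ and define
\[
q(x,e)=
\begin{cases}
t_x(m-t_0)&\text{if $x$ is tilted},\\
\tfrac12\,m\min\{m,h_x\}&\text{if $x$ is aligned and $e$ is a spoke of $x$},\\
0&\text{otherwise}.
\end{cases}
\]

\begin{lemma}\label{slide}
For every edge $e=xy$ in $\mathscr{E}$, $\ |\bar e|^2-4\ge q(x,e)+q(y,e)$.
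\end{lemma}

\begin{proof}
In the first two cases of the definition, the end $\langle x_P\rangle$ of $\bar e$ is the center $x$. It can slide any distance $\tau\le h_x$ in either direction and stay on the core. In the third case take $\tau=0$. Slide the two ends by $\tau$ and $\tau'$, each in the direction that brings it towards the other. They remain at least $2$ apart, so
\[
|\bar e|^2-4\ge2\tau\,m(x,e)+2\tau'\,m(y,e)-\tau^2-2\tau\tau'-\tau'^2.
\]
At a tilted end take $\tau=h_x$. The terms containing $\tau$, including $-2\tau\tau'$, sum to at least $t_x(m-t_0)$. At an aligned end of which $e$ is a spoke, take $\tau=\min\{m,h_x\}$, so that $2\tau m-\tau^2\ge2q(x,e)$. This proves the lemma unless $e$ is double. If it is, slide one end at a time and average the two inequalities.
\end{proof}

\subsection{The bipyramid}
Let $x$ be aligned, with spokes $e_1,\dots,e_6$ directed away from $x$ and numbered cyclically, counterclockwise as seen from $\nu_x$. Put
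\[
H_x=\frac{t_x}{6}\sum_{k=1}^6[u_x,\bar e_k,\bar e_{k+1}],\qquad
\theta_x=\max_k|u_x\cdot\bar e_k|.
\]
The number $H_x$ is the volume of the bipyramid over the skew hexagon with vertices $x+\bar e_k$ whose apexes are the ends of the core of $x$. Note that $\theta_x=O(\alpha)$.

\begin{lemma}\label{area}
$H_x\ge\sqrt{12}\,t_x-O(t_x\theta_x^2)$.
\end{lemma}

\begin{proof}
The points $x$, $x+\bar e_k$ and $x+\bar e_{k+1}$ lie on three distinct cores. They form an acute triangle with sides at least $2$, whose area is therefore at least $\sqrt3$. The vector $u_x$ makes an angle $O(\theta_x)$ with $\bar e_k\times\bar e_{k+1}$. Each of the six determinants is thus at least $\sqrt{12}-O(\theta_x^2)$.
\end{proof}

The next lemma shows that the bipyramids account for the volume lost in shrinking the cells, up to errors that \eqref{shrunk} can absorb.

\begin{lemma}\label{bipyr}
Let $W=\sum_{P\in\mathscr{P}}(\Vol(P)-\Vol(P^*))$ and $H=\sum_{x\ \mathrm{aligned}}H_x$. Then
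\[
W=H+O\Bigl(\sum_{x\ \mathrm{aligned}}t_x\theta_x^2\Bigr)+O\Bigl(\epsilon\sum_{xy\ \mathrm{crossed}}h_xh_y\Bigr).
\]
\end{lemma}

\begin{proof}
Hold the centers, directions and signs fixed, and regard the $h_x$ at aligned points as variables. One has
\begin{equation}\label{det}
\Vol(P^*)=\frac16\sum_{xyz}[x_P,y_P,z_P],
\end{equation}
summed over the faces of $P$ with the outward orientation. Hence $W$, like $H$, is a linear combination of monomials $h_x$, $h_xh_y$ and $h_xh_yh_z$, indexed by points, edges and faces with aligned vertices. The proof compares coefficients.

The terms of $W$ divisible by $h_x$ sum to
\begin{equation}\label{Wx}
-\frac{h_x}{6}\sum_{P\ni x}\chi(P,x)\sum_{xyz}[u_x,\,y_P-x,\,z_P-x],
\end{equation}
where the inner sum is over the faces of $P$ at $x$. Subtracting $x$ in the last two entries is allowed because the edges $yz$ form a closed polygon.

Say that a monomial is \emph{rooted at $x$} if it contains $h_x$ and, for each other variable $h_y$ in it, $xy$ is not a spoke of $y$. To compute its coefficient, set all variables not occurring in it to zero. Then, for every edge $e=xy$, the point $y_P$ is the same in all four cells at $e$. Each face at $x$ appears twice in \eqref{Wx}, with opposite orientations. The two terms cancel unless $\chi(P,x)$ changes sign across the face, that is, unless it is a hexagon face of $x$. The $k$th hexagon face contributes $\frac{2h_x}{6}[u_x,\bar e_k,\bar e_{k+1}]$. So the monomial has the same coefficient in $W$ as in $H_x$. It does not occur in $H_y$ for $y\ne x$, since that would require it to contain $h_y$ with $xy$ a spoke of $y$. Thus rooted monomials cancel in $W-H$.

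\emph{Points and edges.} Every $h_x$ is rooted, and so is $h_xh_y$ unless $xy$ is double. If $xy$ is double, then $\bar e=y-x$ and the monomial does not occur in $H$. Let $z_1,\dots,z_4$ be the third vertices of the faces at $xy$ in cyclic order, and let $P_k$ be the cell between $z_k$ and $z_{k+1}$. By \eqref{det}, the coefficient in $W$ is
\[
\pm\frac16\Bigl[u_x,\,u_y,\,\sum_{k=1}^4\chi(P_k,x)\chi(P_k,y)(z_{k+1}-z_k)\Bigr].
\]
If the edge is not crossed, the product of signs is constant and the sum is zero. If it is crossed, the product alternates and the sum is $\pm2(z_1+z_3-z_2-z_4)$. One of the two pairs of opposite faces lies in the hexagon of $x$ and the other in that of $y$. Hence $z_1+z_3$ and $z_2+z_4$ both equal $x+y+O(\epsilon)$, and the term is $O(\epsilon h_xh_y)$.

\emph{Faces.} Suppose that $xyz$ is a hexagon face of exactly $j$ of its vertices. Exactly $j$ of the three signs change across it, so by \eqref{det} the coefficient of $h_xh_yh_z$ in $W$ is $0$ for even $j$ and $\pm\frac13[u_x,u_y,u_z]$ for odd $j$. The monomial can occur in $H_x$ only if $xyz$ is a hexagon face of $x$ and neither $xy$ nor $xz$ is double, which forces $j=1$. So there is nothing to prove for even $j$.

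If $j=1$, let $xyz$ be a hexagon face of $x$. Either the monomial is rooted at $x$, or one of the two edges at $x$, say $xy$, is double. In the second case $xy$ is crossed, because $xyz$ is not a hexagon face of $y$. The term is then $O(h_xh_yh_z)=O(\epsilon h_xh_y)$.

If $j=3$, all three edges are double. The components of $u_x,u_y,u_z$ in the plane of the face are therefore $O(\theta_x),O(\theta_y),O(\theta_z)$. Thus $[u_x,u_y,u_z]=O(\theta_x^2+\theta_y^2+\theta_z^2)$, and the term is $O(t_x\theta_x^2+t_y\theta_y^2+t_z\theta_z^2)$.

Each edge lies in four faces and each aligned point has six hexagon faces, so the errors add up as stated.
\end{proof}

\subsection{The density bound}

\begin{proposition}\label{main}
For sufficiently small $\alpha$,
\[
\sum_{P\in\mathscr{P}}\bigl(\Vol(P)-V_P\bigr)\ge\sqrt{12}\sum_{x\ \mathrm{ordinary}}t_x .
\]
If equality holds and all lengths are positive, then every ordinary point is aligned with $\theta_x=0$, and every $e\in\mathscr{E}$ has $\Var(e)=0$ and $|\bar e|=2$.
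\end{proposition}

\begin{proof}
Write $q(x)=\sum_{e\ni x}q(x,e)$. By \eqref{shrunk}, \eqref{crossed} and Lemmas \ref{area} and \ref{bipyr}, the left side minus the right side is at least
\begin{align*}
&\sum_{x\ \mathrm{tilted}}\bigl(\kappa q(x)-\sqrt{12}\,t_x\bigr)
+\sum_{x\ \mathrm{aligned}}\bigl(\kappa q(x)-O(t_x\theta_x^2)\bigr)\\
&\quad+\bigl(\kappa-O(\epsilon)\bigr)\sum_{e\in\mathscr{E}}\Var(e)
+\kappa\sum_{e=xy\in\mathscr{E}}\bigl(|\bar e|^2-4-q(x,e)-q(y,e)\bigr).
\end{align*}
The terms of the third sum are non-negative, and so are those of the fourth by Lemma \ref{slide}.

At a tilted point, the twelve vectors $\bar e$ are within $O(\epsilon)$ of the vectors $2n_k$ of the model. Lemma \ref{axis} gives $q(x)\ge t_x(2\sqrt{24}+2b\alpha-O(\epsilon))$. Since $\epsilon=\alpha^2$,
\[
\kappa q(x)-\sqrt{12}\,t_x\ge t_x\bigl(b\alpha/\sqrt2-O(\alpha^2)\bigr)\ge b\alpha t_x/2 .
\]
At an aligned point, $q(x)\ge\frac12\theta_x\min\{\theta_x,h_x\}$. Consequently
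\[
t_x\theta_x^2\le4\max\{\theta_x,h_x\}\,q(x)=O(\alpha)\,q(x),
\]
and the term of the second sum is at least $\kappa q(x)/2\ge0$. This proves the inequality.

In the case of equality every term vanishes. If the lengths are positive, there are then no tilted points, and $q(x)=0$ gives $\theta_x=0$ at aligned points. The last two sums give $\Var(e)=0$ and $|\bar e|=2$.
\end{proof}

\begin{theorem}\label{additive}
There is a $t_0>0$ such that every periodic packing of $\mathbb{R}^3$ by capped cylinders of unit radius and lengths $t_x\in[0,t_0]$ satisfies
\[
\Vol(T)\ge\sum_{x\in X}\bigl(\sqrt{32}+\sqrt{12}\,t_x\bigr).
\]
When all lengths are positive, equality holds if and only if the packing is a stack.
\end{theorem}

\begin{proof}
At most $64M$ centers are not ordinary. By \eqref{start} and Proposition \ref{main},
\[
\Vol(T)\ge\sum_{x\in X}\bigl(\sqrt{32}+\sqrt{12}\,t_x\bigr)+\bigl(c-64\sqrt{12}\,t_0\bigr)M,
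\]
and the coefficient of $M$ is positive. A periodic stack gives equality.

Conversely, suppose that equality holds with positive lengths. Then $M=0$, so all points are ordinary, the cells tile space, and the equality case of Proposition \ref{main} applies. Let $xy$ be a spoke of $x$. Its variance is zero, so $y_P-x_P$ is the same in the four cells at the edge. As $x_P$ takes two values, so does $y_P$, and it changes across the same two faces. Hence these faces are hexagon faces of $y$ as well, the core of $y$ is a translate of the core of $x$, and $y-x=\bar e$ has length $2$ and is orthogonal to $u_x$.

It follows that the hexagon faces of $x$ are equilateral triangles orthogonal to $u_x$, and are hexagon faces of all their vertices. They propagate to a triangular lattice filling a plane and carrying cores of equal length orthogonal to it. Distinct layers of this kind are subcomplexes of a face-to-face tiling with no common vertex, so their planes are parallel. Finally, every $P^*$ has all edges equal to $2$ and is regular. The facing ends of the cores of two consecutive layers therefore lie as in a close packing, and the packing is a stack.
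\end{proof}

Suppose that a packing by congruent copies of $C(t)$ has upper density $\delta$. By averaging, for each large $\ell$ it covers a fraction at least $\delta-1/\ell$ of some cube of side $\ell$. Repeating the bodies contained in that cube gives a periodic packing of density at least $\delta-O(1/\ell)$. For $t\le t_0$, Theorem \ref{additive} bounds the latter density by $\pi(t+4/3)/(\sqrt{32}+\sqrt{12}\,t)$. Stacks attain this value, and the stack built on the face-centered cubic packing is a lattice packing. Letting $\ell\to\infty$ gives

\begin{theorem}
For $0\le t\le t_0$,
\[
\delta^+(\mathbb{D}^3+t\mathbb{I})=\frac{\pi}{\sqrt{12}}\cdot\frac{t+4/3}{t+\sqrt{8/3}},
\]
and this density is attained by a lattice packing.
\end{theorem}

\end{document}
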